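# Entropy production and the 𝒞-theorem for FRG flows with several fields: A classification of regulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the entropy of the zero-dimensional $\mathbb Z_2$ model to functional renormalization group (FRG) flows with any number of fields, no symmetry and any regulator. We then determine when the rescaled flow in the local potential approximation (LPA) obeys a 𝒞-theorem. For a one-parameter family of regulators we construct an explicit, additive 𝒞-function in every dimension. With at least two fields, these are the only regulators, up to equivalence, for which the LPA is a local gradient flow. In two dimensions we prove that every other regulator, including every smooth one, produces periodic RG trajectories in a model with six fields. No 𝒞-function of any form then exists, although entropy is produced along the entire cycle.

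## I. Introduction

Renormalization group (RG) transformations discard information about short distances, so one expects RG flows to be irreversible. For unitary two-dimensional theories this is made precise by Zamolodchikov's 𝒞-theorem [1]. Nonperturbative calculations usually rely on truncations of the Wetterich equation [2], and it is natural to ask which truncations inherit the theorem.

Koenigstein, Steil, Wink, Grossi and Braun [3] approached this question through fluid dynamics. For a single field they showed that $-\int s(U'')\,d\varphi$ grows along the flow of the potential $U$ when $s$ is convex. They left open the $O(N)$ model at finite $N>1$, see also Ref. [4], and the rescaled flow in $d$ dimensions. They suggested that an entropy for the latter would be a 𝒞-function, and singled out $d=2$ as the next case to study.

For one regulator the answer is known. Zumbach [5] and Generowicz, Harvey-Fros and Morris [6] wrote the LPA of Polchinski's equation as a gradient flow. Morris [7] mapped that equation onto the Wetterich LPA with Litim's regulator [8]. Other related work concerns a flow equation for the $c$-function [9], relative entropy along the untruncated Polchinski flow [10], gradient formulas in perturbation theory [11], and the number of extrema of a periodic potential of one field [12]. None of these decides whether the LPA for several fields has a 𝒞-function for a general regulator.

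We prove three results.

1. Entropy production extends to any number of fields and any regulator (Theorem 1).
2. The rescaled flow has an explicit 𝒞-function for the regulators
$$(q^2+R_k)^{d/2}=q^d+\alpha\,(k^d-q^d)\,\theta(k^2-q^2),\qquad \alpha>0. \tag{1}$$
For $N\ge2$ fields, no inequivalent regulator gives a local gradient flow (Theorem 2). The case $\alpha=1$ is the known one.
3. In $d=2$, every inequivalent regulator has periodic RG trajectories for $N\ge6$ (Theorem 3).

Section II introduces the flow equations. Section III treats the entropy, Sec. IV the 𝒞-function and Sec. V the periodic trajectories. We conclude in Sec. VI.

## II. Functional RG flows and their regulators

### A. FRG framework

Let $\varphi\in\mathbb R^N$, let $t=-\ln(k/\Lambda)$, and let $H$ be the Hessian of $U(t,\varphi)$. In zero dimensions, and on any finite lattice, the untruncated flow is
$$\partial_tU=-\operatorname{Tr}\big[Q\,(R+H)^{-1}\big],\qquad Q=-\tfrac12\partial_tR\ge0, \tag{2}$$
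with a symmetric regulator matrix $R(t)\geq 0$. We consider smooth solutions for which all regulated Hessians are positive definite.

For $d>0$ write $R_k=k^2r(y)$, $y=q^2/k^2$ and $P(y)=y+r(y)$. We assume that $r\ge0$ is continuous, piecewise $C^1$ and vanishes at infinity, that $\inf P>0$, and that $r-yr'\ge0$. The LPA reads
$$\partial_tU=-k^{d+2}\int d\mu(P)\,\operatorname{Tr}(k^2P+H)^{-1}. \tag{3}$$
Here $\mu$ is the image under $y\mapsto P(y)$ of the measure
$$c_d\,y^{d/2-1}(P-yP')\,dy=\tfrac{2c_d}{d}\,P^{1+d/2}\,dz,\qquad z=(y/P)^{d/2}, \tag{4}$$
with $c_d^{-1}=(4\pi)^{d/2}\Gamma(d/2)$. We assume that its total mass $\kappa$ is finite. Two regulators are *equivalent* if they have the same $\mu$ after a constant rescaling of $k$.

In dimensionless variables, with $d_\varphi=(d-2)/2$, the flow becomes
$$\partial_tU=E[U]\equiv dU-d_\varphi\,\varphi\cdot\nabla U+\operatorname{Tr}f(H),\qquad f(w)=-\int\frac{d\mu(P)}{P+w}. \tag{5}$$
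For $d=0$ and $\mu=\delta_1$ this is the rescaled form of Eq. (2) with $R=k^2$.

We set $g=1/f'$ and write $h[x,y]$ for the divided difference of a function $h$. At a point where $H=\operatorname{diag}(\lambda_i)$,
$$\partial_l\,h(H)_{ij}=h[\lambda_i,\lambda_j]\,U_{ijl}, \tag{6}$$
where subscripts on $U$ denote derivatives.

### B. Uniform regulators

We call a regulator *uniform* if $\mu$ is $\kappa$ times the uniform probability measure on an interval $[a,b]$. The point mass $a=b$ is allowed. We need three facts.

1. *A regulator is uniform if and only if $g$ is a polynomial of degree at most two.* A uniform $\mu$ gives $g=(w+a)(w+b)/\kappa$. Conversely, $f'$ is analytic outside $(-\infty,-\inf P]$ and $w^2f'\to\kappa$ as $w\to\infty$. A polynomial $g$ therefore has this form with real $a,b>0$, and Stieltjes inversion determines $\mu$.

2. *Every uniform regulator is equivalent to one of the regulators (1), and these are uniform.* For $y<1$, Eq. (1) gives $1=\alpha P^{-d/2}+(1-\alpha)z$. By Eq. (4), $\mu$ is then uniform between $\alpha^{2/d}$ and $1$, so every ratio $b/a$ occurs. In $d=2$ the family is $R_k=\alpha(k^2-q^2)\theta(k^2-q^2)$.

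3. *No regulator with $r\in C^1(0,\infty)$ is uniform.* If $\mu$ has bounded support, then $r$ vanishes beyond a smallest $y_0$, and $P'(y_0)=1$. Just below $y_0$ the function $P$ is strictly increasing and the measure (4) is nonzero, so $\mu$ is not a point mass. A branch of $P$ contributes the density $c_dy^{d/2-1}(P-yP')/|P'|$ to $\mu$. If $P'$ has a zero in $(0,y_0)$, then $\mu$ has no bounded density. Otherwise there is one branch, and the density tends to zero at $y_0$. In neither case is $\mu$ uniform.

## III. Entropy and total variation for several fields

### A. Construction of the entropy

Consider the density $s(H)=e^{\zeta\operatorname{Tr}H}$ with a constant $\zeta>0$.

**Theorem 1.** *For any $N$, a solution of Eq. (2) satisfies*
$$\partial_ts=\nabla\cdot j-\Pi, \tag{7}$$
*with the local flux $j$ and production $\Pi$ of Eq. (8). Wherever $2\zeta(R+H)>1$ we have $\Pi\ge0$. If also $Q>0$, then $\Pi$ vanishes only where all third derivatives of $U$ do. The same holds for Eq. (3), with $R$ replaced by $k^2\inf P$.*

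*Proof.* Fix a time and put $G=(R+H)^{-1}$ and $\xi=-\operatorname{Tr}QG$. Since $s$ does not depend on $R$, we may compute $\partial_ts$ as the derivative along $U+\eta\xi$ at $\eta=0$, with $R$ frozen.

Introduce $J=\nabla U+R\varphi$ and the local Legendre transform $W(J)$ of $U+\frac12\varphi\cdot R\varphi$. Its Hessian is $G$. At fixed $J$ we have $\partial_\eta W=-\xi=\operatorname{Tr}QG$. Hence $G$ obeys the linear heat equation $\partial_\eta G=Q^{kl}\partial_{J_k}\partial_{J_l}G$ at $\eta=0$. Moreover,
$$s\,d^N\varphi=\hat s(G)\,d^NJ,\qquad \hat s(G)=\det G\;s(G^{-1}-R).$$
The image of a fixed region of field space moves with velocity $\partial_\eta J=\nabla\xi$. The transport theorem therefore gives Eq. (7) with
$$j=\frac{G\,(Q\nabla_J\hat s+\hat s\,\nabla\xi)}{\det G},\qquad \Pi=\frac{Q^{kl}\,\hat s''[\partial_{J_k}G,\partial_{J_l}G]}{\det G}. \tag{8}$$

It remains to check that $\hat s''>0$. For a symmetric matrix $T\ne0$ put $X=G^{-1/2}TG^{-1/2}$. Then
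$$\frac{d^2}{du^2}\ln\hat s(G+uT)\Big|_{u=0}=\operatorname{Tr}\big[(2\zeta G^{-1}-1)X^2\big]>0 .$$
Positivity of $(\ln\hat s)''$ implies that of $\hat s''$. Finally, $\partial_ts$ is linear in $\partial_tU$, and Eq. (3) is a positive superposition of right-hand sides of the form (2). ∎

Thus $S=-\int s\,d^N\varphi$ is non-decreasing for periodic potentials. On $\mathbb R^N$ the same is true of $S(t)-S(0)$ whenever this difference converges and the flux through large spheres tends to zero. Equation (8) holds for any density $s$. For $N=1$ one has $\hat s''=s''/G^3$, which recovers all the entropies of Ref. [3].

For the untruncated flow, one value of $\zeta$ works down to $k=0$. Let the action be $S_0+S_1$, where the Hessian of $S_0$ is at least $m_0>0$ and $S_1$ is bounded. The matrix $G$ is the covariance of the regulated measure with source $J$. The Brascamp–Lieb inequality [13] bounds this covariance by $1/m_0$ when $S_1=0$. Including $S_1$ multiplies the probability density, and hence any variance, by at most $e^{\operatorname{osc}S_1}$. So every $\zeta>e^{\operatorname{osc}S_1}/(2m_0)$ is admissible at all times.

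### B. Total variation in the O(N) model

For superquadratic potentials the integral of $s$ can diverge even after subtraction. With $O(N)$ symmetry there is an alternative.

Put $\varrho=\varphi^2/2$ and $v=\partial_\varrho U$. Equation (3), and Eq. (2) with a scalar regulator, take the form
$$\partial_tU=f_t(v+2\varrho v')+(N-1)f_t(v),\qquad f_t'>0.$$
Then $w=v'$ satisfies
$$\partial_tv=2\varrho Dw'+cw,\qquad \partial_tw=(2\varrho Dw'+cw)',$$
with $D=f_t'(v+2\varrho v')>0$ and $c=3D+(N-1)f_t'(v)>0$.

Multiply the second equation by $w/\sqrt{w^2+\delta^2}$ and integrate by parts on $[0,\varrho_{\max}]$. The bulk term containing $D$ and the boundary term at zero are non-positive. The bulk term containing $c$ vanishes as $\delta\to0$ by dominated convergence. Therefore, in the sense of distributions,
$$\frac{d}{dt}\int_0^{\varrho_{\max}}|v'|\,d\varrho\le|\partial_tv(t,\varrho_{\max})| .$$
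Under the assumption of Ref. [3] that the potential is frozen at large fields, the total variation of $\partial_\varrho U$ is thus non-increasing for every finite $N$.

## IV. The 𝒞-theorem for the rescaled flow

### A. Construction of the 𝒞-function

Let the regulator be uniform on $[a,b]$. We call a family of potentials *admissible* if $a+H>0$, if $U$, $\nabla U$, $H$ and $(a+H)^{-1}$ grow at most polynomially, and if one of the following holds:

- $d>2$ and $U$ is bounded below;
- $0\le d\le2$ and $U/\varphi^2\to\infty$;
- $d=2$ and $U$ is periodic with a fixed lattice.

All bounds are understood locally uniformly along the family.

Let $\gamma$ be the centered Gaussian measure on $\mathbb R^N$ with variance $\kappa/(d-d_\varphi)$. For $m\in[a,b]$ define
$$W_m(J)=\sup_\varphi\Big[J\cdot\varphi-U-\tfrac m2\varphi^2\Big],\qquad \beta_m=\frac{d\,m-d_\varphi(a+b)}{\kappa},$$
$$F_m=\frac1{\beta_m}\ln\int e^{\beta_mW_m}\,d\gamma,\qquad \mathcal C[U]=\kappa\,\frac{F_b-F_a}{b-a}. \tag{9}$$
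If $\beta_m=0$, set $F_m=\int W_m\,d\gamma$. If $a=b$, set $\mathcal C=\kappa\,\partial_mF_m$, with the derivative taken from the right at $m=a$. For periodic $U$ the integrand, including the Gaussian density, is periodic, and we integrate over one cell.

We call Eq. (5) a *local gradient flow* if there is a smooth function $\varpi(\varphi,U,\nabla U,H)>0$ such that $\varpi E$ is the Euler–Lagrange expression of a local density.

**Theorem 2.**

*(a) For a uniform regulator and any $N$, Eq. (5) is the gradient flow of $\mathcal C$ with respect to a positive metric on admissible potentials modulo constants. In particular $d\mathcal C/dt\ge0$, with equality only at fixed points up to an additive constant. The function $\mathcal C$ is unchanged by adding a constant to $U$, and is additive over decoupled sets of fields.*

*(b) For $d>0$ and $N\ge2$, Eq. (5) is a local gradient flow if and only if the regulator is uniform.*

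*Proof of (a).* We first check convergence. The map $\varphi\mapsto J=\nabla U+m\varphi$ is a diffeomorphism with $|\varphi|\le C(1+|J|)$, and $W_m\ge-U(0)$. In the first admissible case, $W_m\le J^2/(2m)+C$ and
$$\frac{\beta_m}{m}-\frac{d-d_\varphi}{\kappa}=-\frac{d_\varphi(a+b-m)}{\kappa m}<0 .$$
In the second case $W_m=o(J^2)$. In both cases the integrands have Gaussian decay, which justifies the differentiations below. The periodic case is compact.

In the variable $\varphi$, the measure in Eq. (9) has density proportional to
$$\rho_m=\exp\Big[\beta_m\big(\varphi\cdot\nabla U+\tfrac m2\varphi^2-U\big)-\frac{d-d_\varphi}{2\kappa}(\nabla U+m\varphi)^2\Big]\det(m+H).$$
Differentiation gives
$$\kappa\,\partial_m\ln\rho_m=-dU+d_\varphi\,\varphi\cdot\nabla U+d_\varphi\Big(m-\frac{a+b}2\Big)\varphi^2+\kappa\operatorname{Tr}(m+H)^{-1}.$$
The average of the right-hand side over $[a,b]$ is $-E[U]$. Hence
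$$\rho_a=e^{\vartheta E}\rho_b,\qquad \vartheta=(b-a)/\kappa. \tag{10}$$

Let $\langle\cdot\rangle_m$ denote the normalized average with weight $\rho_m$. At fixed $J$ we have $\delta W_m=-\delta U$, so $\delta F_m=-\langle\delta U\rangle_m$. By Eq. (10),
$$\delta\mathcal C=\frac{\langle\delta U\rangle_a-\langle\delta U\rangle_b}{\vartheta}=\int_0^1du\,\operatorname{Cov}_u(E,\delta U), \tag{11}$$
where $\operatorname{Cov}_u$ is the covariance for the normalized weight $e^{u\vartheta E}\rho_b$. For $a=b$ the last expression follows directly from $\kappa\,\partial_m\ln\rho_m=-E$.

Equation (11) is the gradient formula, and the integrated covariance is the metric. Setting $\delta U=E$ gives a non-negative rate, which vanishes only for constant $E$. Under $U\to U+c$, every $F_m$ decreases by $c$. For decoupled fields every $F_m$ is additive. ∎

For $a<b$, Eq. (10) shows that $\vartheta^2\,d\mathcal C/dt$ is the symmetrized relative entropy of the normalized weights $\rho_a$ and $\rho_b$.

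The construction has geometric relatives. Operators $\operatorname{Tr}f(H)$ with quadratic $1/f'$ appear in Warren's special Lagrangian equations and the associated mean curvature flows [14]. The functional (9) resembles the Ding functional of Kähler geometry [15].

### B. Only uniform regulators give local gradient flows

*Proof of (b).* Let the regulator be uniform. By the variation above, $\rho_m/\beta_m$ has Euler–Lagrange expression $-\rho_m$. If $\beta_m=0$, use $W_m\rho_m$ instead. Hence
$$\frac{\rho_a-\rho_b}{\vartheta}=\varpi E,\qquad \varpi=\rho_b\int_0^1e^{u\vartheta E}\,du>0,$$
is an Euler–Lagrange expression. For $a=b$, use the density $\kappa\,\partial_m(\rho_m/\beta_m)$.

Conversely, if $\varpi E$ is an Euler–Lagrange expression, its linearization is formally self-adjoint. At a point where $E=0$ and $\nabla E=0$, this requires
$$\partial_j\big(\varpi f'(H)_{ij}\big)=-d_\varphi\,\varpi\,\varphi_i , \tag{12}$$
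with total derivatives on the left.

Take $\varphi=0$, $\nabla U=0$ and $H=\operatorname{diag}(\lambda_i)$. Since $d>0$, we can choose the value of $U$ so that $E=0$. Let
$$U_{111}=c\,g(\lambda_1),\qquad U_{122}=-c\,g(\lambda_2),$$
and let all other independent third derivatives vanish. Then $\nabla E=0$ for every $c$.

Put $r_i=\partial\ln\varpi/\partial H_{ii}$. By Eq. (6), the coefficient of $c$ in the component $i=1$ of Eq. (12) gives
$$r_1g(\lambda_1)-r_2g(\lambda_2)-g'(\lambda_1)+g[\lambda_1,\lambda_2]=0 .$$
Adding the same equation with $1$ and $2$ exchanged eliminates $\varpi$:
$$g'(\lambda_1)+g'(\lambda_2)=2g[\lambda_1,\lambda_2].$$
Multiply by $\lambda_1-\lambda_2$ and differentiate once in each variable. This gives $g''(\lambda_1)=g''(\lambda_2)$. So $g$ is quadratic, and the regulator is uniform by Sec. II B. ∎

## V. Periodic RG trajectories in two dimensions

Theorem 2(b) leaves room for a nonlocal 𝒞-function, or for one that is monotone without generating the flow. In $d=2$ we now exclude these as well.

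**Theorem 3.** *Let $d=2$ and $N\ge6$, and let the regulator be non-uniform. Then Eq. (5) has classical solutions that are periodic in $\varphi$, and periodic but not stationary in $t$. They can be taken arbitrarily close to the Gaussian fixed point.*

It suffices to treat $N=6$, since $U$ may be independent of the remaining fields. After a shift of $U$ and constant rescalings of $t$, $\varphi$ and $U$, the equation is
$$\partial_tU=U+\operatorname{Tr}f(H),\qquad f(0)=0,\quad f'(0)=1,\quad f''(0)<0. \tag{13}$$
The function $f$ is analytic near zero and $g$ is not quadratic. Therefore
$$g=g_0+g_nw^n+O(w^{n+1}),\qquad g_0=1+g_1w+g_2w^2,\qquad n\ge3,\quad g_n\ne0 .$$

The operators $\cos(\ell\cdot\varphi)$ with $|\ell|=1$ are marginal. We use six of them to build a fixed point, and two more to produce an oscillation about it. A discrete symmetry cancels the gradient part of the mixing between these two, so that the effect of $g_n$ is exposed.

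### A. The frequency lattice

Choose positive integers with $n_1+n_2=n-1$, $|n_1-n_2|\le1$ and $n_3=1$. Write $\mathbb R^6=\mathbb R^3\oplus\mathbb R^3$, and let $\sigma$ reverse the second summand.

Take a basis $e_1,e_2,e_3$ of the first summand and a basis $h_1,h_2,v$ of the second. Put $h_3=-n_1h_1-n_2h_2$ and
$$p_j=e_j+h_j,\qquad \bar p_j=\sigma p_j,\qquad K=\sum_jn_jp_j=\sum_jn_j\bar p_j,$$
$$q=\tfrac12K-v,\qquad \bar q=\sigma q=\tfrac12K+v .$$
These vectors generate a lattice $\mathbb L$ with basis $p_1,p_2,p_3,\bar p_1,\bar p_2,q$. For $\ell\in\mathbb L$, let $\nu(\ell)$ be its coefficient of $q$. Every integer relation among the $p_j$ and $\bar p_j$ is a multiple of $\sum_jn_j(p_j-\bar p_j)=0$, which has length $2n\ge6$.

The $\sigma$-invariant Gram matrices with $|p_j|=|q|=1$ form an eight-dimensional affine space $\mathcal A$. As coordinates we use $p_i\cdot p_j$ for $i<j$, the three products $p_j\cdot\bar p_j$, and $v\cdot p_1$, $v\cdot p_2$.

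The positive definite matrices form a nonempty open subset of $\mathcal A$. To see this, take independent unit vectors $\hat p_j\in\mathbb R^3$, with $\hat p_2$ close to $-\hat p_1$ and $\hat p_3$ orthogonal to both. Then $\hat K=\sum_jn_j\hat p_j$ has length less than two. Let $\hat p_j^\perp$ be the part of $\hat p_j$ orthogonal to $\hat K$. In the respective copies of $\mathbb R^3$, set
$$h_j=\hat p_j^\perp/\sqrt2,\qquad e_j=\hat p_j-(1-1/\sqrt2)\,\hat p_j^\perp,$$
and take $v$ parallel to $\hat K$ with $|v|^2=1-|\hat K|^2/4$.

We choose a positive definite point of $\mathcal A$ with the following three properties. We show that each fails only on a countable union of proper algebraic subsets, so such a point exists.

**(G1)** *The only unit vectors in $\mathbb L$ are $\pm p_j,\pm\bar p_j,\pm q,\pm\bar q$.*

The function $|\ell|^2$ is affine on $\mathcal A$. If it is identically one, it is a combination of the four constraints. For the two components $\ell_\pm$ of $\ell$ this means
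$$\ell_+\ell_+^T=\sum_jc_je_je_j^T+\tfrac c4KK^T,\qquad \ell_-\ell_-^T=\sum_jc_jh_jh_j^T+c\,vv^T,\qquad c+\sum_jc_j=1 .$$
The three matrices $h_jh_j^T$ are linearly independent, and $v$ lies outside the plane of the $h_j$. If $c\ne0$, the second equation can have rank at most one only if all $c_j=0$. If $c=0$, the first equation allows only one nonzero $c_j$. In both cases $\ell$ is on the list.

**(G2)** *The number $\Omega=v\cdot BK$ is nonzero.* Here
$$B=\sum(p_{j_1}p_{j_1}^T)\cdots(p_{j_n}p_{j_n}^T),$$
summed over all words in which each letter $j$ occurs $n_j$ times. Reversal of words shows that $B$ is symmetric.

The quantity $\Omega$ is a polynomial on $\mathcal A$. When $p_1\cdot p_2=0$, only the word $1\cdots1\,3\,2\cdots2$ and its reverse contribute, and
$$\Omega=(p_1\cdot p_3)(p_2\cdot p_3)\big[(v\cdot p_1)(p_2\cdot K)+(v\cdot p_2)(p_1\cdot K)\big].$$
This does not vanish identically.

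**(G3)** *The following symmetric $6\times6$ matrix $M$ is invertible.* Enumerate the $p_j,\bar p_j$ as $\ell_1,\dots,\ell_6$. With $f_2=f''(0)$, $f_3=f'''(0)$ and $x=\ell_i\cdot\ell_j$, set
$$M_{ii}=\tfrac23f_2^2-\tfrac12f_3,\qquad M_{ij}=x^2\Big[f_2^2\,\frac{2-6x^2}{1-4x^2}-f_3\Big]\quad(i\ne j). \tag{14}$$

The determinant is a rational function on $\mathcal A$. Let the three coordinates $p_j\cdot\bar p_j$ tend to $\frac12$, with the other coordinates generic. Since $f_2\ne0$, the six corresponding entries of $M$ diverge, and all others stay finite. The divergent entries lie in distinct rows and columns, so $\det M$ diverges and is not identically zero.

### B. A fixed point with a discrete symmetry

We work with real even functions whose frequencies lie in $\mathbb L$, in Sobolev spaces $\mathsf H^s$ with $s$ large. In coordinates dual to the lattice basis, the right-hand side of Eq. (13) is an analytic map $\mathsf H^{s+2}\to\mathsf H^s$ near zero. It is also analytic in the Gram matrix.

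Let $\chi:\mathbb L\to\{\pm1\}$ be the character that equals $-1$ on $p_3$ and $+1$ on the other five basis vectors. Then $\chi(\bar p_3)=\chi(K)=\chi(\bar q)=-1$. Define
$$\Theta\,e^{i\ell\cdot\varphi}=\chi(\ell)\,e^{i\sigma\ell\cdot\varphi}.$$
This combines a translation with a reflection. It commutes with the flow, preserves even functions, and satisfies $\Theta^2=(-1)^\nu$.

On $\Theta$-invariant functions with $\nu=0$, property (G1) shows that the kernel of $1+\nabla^2$ is spanned by
$$u_j=2\cos(p_j\cdot\varphi)+2\chi(p_j)\cos(\bar p_j\cdot\varphi),\qquad j=1,2,3 .$$
Vary the Gram matrix linearly, keeping $\sigma$-invariance and $|q|=1$, so that $|p_j|^2=1-\delta_j$. Insert
$$U_*=\varepsilon\,(U_1+Y),\qquad U_1=u_1+u_2+u_3,\qquad Y\perp u_j,$$
into the fixed-point equation and divide by $\varepsilon$.

At $\varepsilon=0$, the derivative with respect to $(Y,\delta)$ is the isomorphism
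$$(Y,\delta)\mapsto(1+\nabla^2)Y+\sum_j\delta_ju_j .$$
The implicit function theorem gives a $\Theta$-invariant fixed point $U_*$ for all small $\varepsilon$, with $Y,\delta=O(\varepsilon)$.

### C. Complex critical exponents

The linearized flow is $L=1+f'(H)_{ij}\partial_i\partial_j$, with $H$ the Hessian of $U_*$. It preserves $|\nu|$ and commutes with $\Theta$. As a map $\mathsf H^{s+2}\to\mathsf H^s$, it differs from the unperturbed operator $1+\nabla^2$ by $O(\varepsilon)$.

Consequently $L$ is sectorial. By (G1) it has eight eigenvalues of size $O(\varepsilon)$, and the rest of its spectrum avoids the imaginary axis. Six of the small eigenvalues have $\nu=0$ and two have $|\nu|=1$. We analyze the two groups in turn.

**1. The sector $\nu=0$.** Perform a Lyapunov–Schmidt reduction onto $\sum_i2A_i\cos(\ell_i\cdot\varphi)$. There are no nontrivial relations of length three or four among the $\ell_i$.

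At second order, the frequency $\ell_i\pm\ell_j$ has coefficient $f_2x^2A_iA_j/(1\pm2x)$, and the frequency $2\ell_i$ has coefficient $f_2A_i^2/6$. Inserting these into $\frac12f_2\operatorname{Tr}H^2$, and adding $\frac16f_3\operatorname{Tr}H^3$, gives the cubic coefficients
$$f_2^2x^2\Big[\frac{(1+x)^2}{1+2x}+\frac{(1-x)^2}{1-2x}\Big]-f_3x^2\quad(i\ne j),\qquad \tfrac23f_2^2-\tfrac12f_3\quad(i=j).$$
These are the entries (14). With $\delta_i=1-|\ell_i|^2$, the reduced map is therefore
$$\Phi_i=A_i\Big(\delta_i+\sum_jM_{ij}A_j^2\Big)+O(|A|^4+|\delta||A|^3).$$

At $U_*$ we have $A_i=\pm\varepsilon$ and $\Phi=0$, so
$$\partial\Phi_i/\partial A_j=2A_iM_{ij}A_j+O(\varepsilon^3).$$
This Jacobian is the Schur complement of $L$ on the six cosines at spectral parameter zero. The off-diagonal blocks of $L$ are $O(\varepsilon)$. The Schur complement thus changes by only $O(\varepsilon^3)$ when the spectral parameter is $O(\varepsilon)$.

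It follows that the six eigenvalues lie within $O(\varepsilon^3)$ of the spectrum of the real symmetric matrix $2A_iM_{ij}A_j$. By (G3), they are off the imaginary axis for small $\varepsilon>0$.

**2. The sector $|\nu|=1$.** The function
$$\psi_0=\cos(q\cdot\varphi)-i\cos(\bar q\cdot\varphi)$$
satisfies $\Theta\psi_0=i\psi_0$. Let $\psi=\psi_0+O(\varepsilon)$ be its spectral projection onto the two small eigenvalues. On this two-dimensional space, $\Theta$ has the simple eigenvalues $\pm i$. Hence $L\psi=\lambda\psi$, and the other eigenvalue is $\bar\lambda$.

To compute $\operatorname{Im}\lambda$, we split off a symmetric part of $L$. Let $f_0(w)=\int_0^wdw'/g_0(w')$ and
$$\rho=\sqrt{\det g_0(H)}\;\exp\Big(-\tfrac12g_1U_*-\tfrac12g_2|\nabla U_*|^2\Big)=1+O(\varepsilon).$$
At a point where $H$ is diagonal, put $a_i=1/g_0(\lambda_i)$. Equation (6) gives
$$\partial_i\big(g_0(H)^{-1}\big)_{ij}=-a_j\sum_ia_i\,g_0[\lambda_i,\lambda_j]\,U_{*iij},$$
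$$\partial_j\ln\rho=\tfrac12\sum_ia_i\,g_0'(\lambda_i)\,U_{*iij}-\tfrac12g_0'(\lambda_j)\,U_{*j}.$$
Because $g_0$ is quadratic, $2g_0[\lambda_i,\lambda_j]=g_0'(\lambda_i)+g_0'(\lambda_j)$. Therefore
$$\rho^{-1}\partial_i\big(\rho\,g_0(H)^{-1}\big)_{ij}=-\tfrac12a_j\,g_0'(\lambda_j)\,\partial_j\big(U_*+\operatorname{Tr}f_0(H)\big)=O(\varepsilon^{n+1}).$$
The last step uses the fixed-point equation and $f-f_0=O(w^{n+1})$.

Since $f'=1/g_0-g_nw^n+O(w^{n+1})$, we obtain
$$L=1+\rho^{-1}\partial_i\,\rho\,\big(g_0(H)^{-1}\big)_{ij}\partial_j-g_n\varepsilon^n(H_1^n)_{ij}\partial_i\partial_j+O(\varepsilon^{n+1}), \tag{15}$$
where $H_1$ is the Hessian of $U_1$. The first two terms are symmetric in $L^2(\rho)$ and do not contribute to $\operatorname{Im}\lambda$.

We now need the Fourier coefficient $Z$ of $H_1^n$ at $K$. There are only two ways, apart from order, to write $K$ as a sum of $n$ vectors $\pm\ell_i$. They are $\sum_jn_jp_j$ and $\sum_jn_j\bar p_j$. The second carries a relative minus sign, because $\chi(p_3)=-1$ and $n_3=1$. Thus
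$$Z=(-1)^n(B-\sigma B\sigma).$$
Using $\bar q\cdot B\bar q-q\cdot Bq=2\Omega$ and $\sigma q=\bar q$, we find
$$\bar q\cdot Z\bar q=-q\cdot Zq=2(-1)^n\Omega .$$

Take the expectation value of Eq. (15) in $\psi$. The product $\cos(q\cdot\varphi)\cos(\bar q\cdot\varphi)$ has $\nu=0$ part $\frac12\cos(K\cdot\varphi)$, and the mean of $|\psi_0|^2$ is one. This gives
$$\operatorname{Im}\lambda=\tfrac12g_n\varepsilon^n\,(q\cdot Zq-\bar q\cdot Z\bar q)+O(\varepsilon^{n+1})=-2(-1)^ng_n\Omega\,\varepsilon^n+O(\varepsilon^{n+1}). \tag{16}$$
By (G2), this is nonzero for small $\varepsilon>0$.

### D. Hopf bifurcation

Fix such an $\varepsilon$. Change the Gram matrix by $|v|^2\to|v|^2-\tau$, leaving all other inner products unchanged. This does not affect $U_*$, whose frequencies have $\nu=0$. It changes $L$ exactly to $L+\tau\nu^2$.

At $\tau_0=-\operatorname{Re}\lambda=O(\varepsilon)$, the algebraically simple eigenvalues $\lambda+\tau$ and $\bar\lambda+\tau$ cross the imaginary axis with unit speed. The operator is still $O(\varepsilon)$-close to $1+\nabla^2$, so it has only eight small eigenvalues. The six with $\nu=0$ have not moved. Hence no other spectrum lies on the imaginary axis.

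We apply the Hopf theorem for fully nonlinear equations of Da Prato and Lunardi [16], in the following form.

> Let $D\subset X$ be Banach spaces, and let $\mathcal F(\tau,u)\in X$ be smooth near $(\tau_0,0)\in\mathbb R\times D$, with $\mathcal F(\tau,0)=0$. Suppose that $\partial_u\mathcal F(\tau_0,0)$ is sectorial with domain $D$. Suppose that its only spectrum on the imaginary axis is a pair of isolated, algebraically simple eigenvalues $\pm i\omega\ne0$, which cross the axis with nonzero speed as $\tau$ varies. Then $\dot u=\mathcal F(\tau,u)$ has nonconstant periodic solutions in $C^1(\mathbb R;X)\cap C(\mathbb R;D)$, with $u\to0$, $\tau\to\tau_0$ and period tending to $2\pi/|\omega|$.

All hypotheses hold for $u=U-U_*$, with $X$ and $D$ the even functions in $\mathsf H^s$ and $\mathsf H^{s+2}$. The parameter $\tau$ only selects the lattice of periods. Each resulting function therefore solves the same Eq. (13) on $\mathbb R^6$. This proves Theorem 3. ∎

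By Eq. (16), the period near the bifurcation is $\pi\,|g_n\Omega|^{-1}\varepsilon^{-n}\,[1+O(\varepsilon)]$ in the time of Eq. (13).

Some cycles in perturbation theory are merely rotations of the fields [17]. Ours are not. A continuous rotation or translation that keeps the frequencies in $\mathbb L$ preserves the modulus of every Fourier coefficient. Here the coefficients are real and not all constant, so their moduli oscillate.

## VI. Conclusion and Outlook

Entropy production in FRG flows is not restricted to one field or to a special regulator. The 𝒞-theorem is more selective. For $d=2$ and $N\ge6$, Theorems 2 and 3 show that the following statements are equivalent:

1. The regulator is equivalent to $\alpha(k^2-q^2)\theta(k^2-q^2)$ for some $\alpha>0$.
2. The rescaled LPA is a local gradient flow.
3. On each space of periodic potentials, some functional increases strictly along every trajectory that is non-stationary modulo constants.
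4. No potential that is periodic in the fields lies on a non-stationary periodic trajectory.

This settles, for the two-dimensional LPA with at least six fields, the link between dissipation and the 𝒞-theorem proposed in Ref. [3]. Along the cycles of Sec. V, the entropy of Theorem 1 for the dimensionful potential increases strictly on any given finite time interval, for $\zeta$ large enough. The dimensionless couplings nevertheless return to their initial values. In view of Ref. [1], such cycles are artifacts of the truncation. They occur at arbitrarily weak coupling for every smooth regulator in our class, including the exponential one.

Several questions remain open. For $d\ne2$, and for $2\le N\le5$, we have excluded only local gradient structures for non-uniform regulators. We have not determined the stability of the cycles, nor related the fixed-point values of Eq. (9) to central charges. It would also be useful to know whether a running wave-function renormalization removes the cycles.
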